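\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{protocol}{Protocol}

\newcommand{\NC}{\mathsf{NC}}
\newcommand{\IPP}{\mathsf{IPP}}
\newcommand{\RS}{\mathsf{RS}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Sel}{\mathsf{Select}}
\newcommand{\Rec}{\mathsf{Recover}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\polylog}{\mathsf{polylog}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}

\title{Trading Samples for Communication in\\ Distribution-Free Proofs of Proximity}
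\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a distribution-free interactive proof of proximity (df-$\IPP$), a verifier with $q$ queries to an $n$-bit input and $s$ labelled samples from an unknown distribution checks that the input is $\eps$-close to a language along that distribution. Aaronson, Gur, Rajgopal and Rothblum (CCC 2024) gave df-$\IPP$s for logspace-uniform $\NC$ with communication $\tO(n/q+1/\eps)$. They left open whether the term $1/\eps$, which is absent in the uniform setting, can be removed.

We give df-$\IPP$s for the same class, with efficient verifiers and provers, whose communication is $\tO\big(n/q+\min\{1/\eps,\sqrt{n/(\eps^3qs)}\}\big)$. If running time is not restricted, the square root can be replaced by $n/(\eps^2qs)$. For every $\eps\ge n^{-1/3}$, our efficient protocol attains the uniform trade-off between queries and communication along its whole length.

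We also prove an unconditional lower bound. It shows that the exponent $1/3$ is sharp, and that for $\eps=n^{-\alpha}$ with $1/3<\alpha<1$ the term $1/\eps$ is necessary until the verifier reads about $\sqrt{n/\eps}$ bits. For $\eps\le n^{-2/3}$ our bounds determine the optimal communication up to polylogarithmic factors. Finally, we remove the term $1/\eps$ in the white-box model for all efficiently samplable distributions.
\end{abstract}

\section{Introduction}

Property testing \cite{RS96,GGR98} asks what can be decided about a long string after reading a small part of it. In an \emph{interactive proof of proximity} ($\IPP$) \cite{EKR04,RVW13}, the tester, now called the verifier, may also talk to an untrusted prover who sees the whole string. The verifier must accept members of a language and reject strings that are $\eps$-far from it.

When distance is relative Hamming distance, the power of this model is well understood. Every language in logspace-uniform $\NC$ has an $\IPP$ with $q$ queries and $\tO(n/q)$ bits of communication, as soon as $q$ is about $1/\eps$ or more \cite{RVW13,RR20}. Under a cryptographic assumption, efficient verifiers cannot in general do substantially better \cite{KR15}.

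\subsection{The Price of an Unknown Distribution}

Aaronson, Gur, Rajgopal and Rothblum \cite{AGRR24} introduced \emph{distribution-free} $\IPP$s. Here the positions of the input $X$ are weighted by an arbitrary distribution $\sD$ on $[n]$, which the verifier can access only through samples $(i,X_i)$ with $i\sim\sD$. Their main theorem gives, for every language in logspace-uniform $\NC$ and every $\tau\le\sqrt n$, a df-$\IPP$ with $\tau+O(1/\eps)$ queries and samples and with communication $\tO(n/\tau+1/\eps)$.

The extra term $1/\eps$ is the cost of sending the samples to the prover. It can be far larger than the rest: for $\eps=n^{-0.9}$ and $\tO(1/\eps)$ queries, the communication is about $n^{0.9}$, compared with $n^{0.1}$ in the uniform setting. The authors of \cite{AGRR24} remove the term for smooth distributions, and for product distributions given by a sampling circuit, at a cost of $n^{o(1)}$ factors. They leave the general case open, and we know of no later progress on it. This paper studies when the term can be avoided.

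\subsection{Our Results}

Throughout, $q$ is the number of queries, $s$ is the number of samples, and $\tO$ hides factors $\polylog(n)$.

\subsubsection{Distribution-free $\IPP$s for $\NC$ with less than $1/\eps$ communication}

Our first result shows that additional samples can replace communication.

\begin{theorem}[\textbf{Efficient df-$\IPP$ for $\NC$}]\label{thm:fast}
Let $L$ be in logspace-uniform $\NC$, let $\polylog(n)\le q\le n$, and let $100/\eps\le s\le n$. Then $L$ has a df-$\IPP$ with proximity parameter $\eps$, $q$ queries, $s$ samples, and communication
\[
\tO\left(\frac nq+\min\left\{\frac1\eps,\ \sqrt{\frac{n}{\eps^3qs}}\right\}\right).
\]
The protocol has $\polylog(n)$ rounds and the verifier runs in time $\tO(q+s+n/q)$. The honest prover runs in time $\poly(n)$ and accesses $\sD$ only through $s$ samples of its own.
\end{theorem}

If we count only queries, samples and communication, the saving can be squared.

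\begin{theorem}[\textbf{df-$\IPP$ for $\NC$ with unrestricted running time}]\label{thm:slow}
Under the hypotheses of Theorem~\ref{thm:fast}, $L$ has a df-$\IPP$ with computationally unbounded verifier and prover, $q$ queries, $s$ samples, $\polylog(n)$ rounds, and communication
\[
\tO\left(\frac nq+\min\left\{\frac1\eps,\ \frac{n}{\eps^2qs}\right\}\right).
\]
\end{theorem}

\paragraph{Comparison to \cite{AGRR24}.} The first entry of each minimum recovers their bound. The second entry is polynomially smaller whenever $qs$ is polynomially larger than $n/\eps$. When we use the second entry, the completeness is not perfect and the honest prover needs samples from $\sD$. Their definition allows both, and the next theorem shows that the prover's access to $\sD$ is needed.

\subsubsection{Lower bounds: the case of small $\eps$}

Let $\RS_\eps$ be the Reed--Solomon code of bit length $n$ with $\lceil3\eps n\rceil$ redundant symbols, defined in Section~\ref{sec:lbproof}. It is in logspace-uniform $\NC$.

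\begin{theorem}[\textbf{Unconditional lower bound}]\label{thm:lower}
There is a constant $\kappa>0$ such that the following holds for all large $n$ and all $1/\eps\le s\le q\le\kappa n/\log^3n$. Every df-$\IPP$ for $\RS_\eps$ with proximity parameter $\eps$, $q$ queries and $s$ samples has communication
\[
c\ \ge\ \frac{\kappa}{\log^2n}\cdot\min\left\{\frac1\eps,\ \frac{n}{\eps^2qs\log^3n}\right\}-\eps q\log n .
\]
If the honest prover's strategy does not depend on $\sD$, the minimum can be replaced by $1/\eps$.
\end{theorem}

The bound allows private coins, adaptive queries, any number of rounds, two-sided error, and unbounded running times. Together, the three theorems give the following picture.

\begin{corollary}[\textbf{Three regimes}]\label{cor:regimes}\leavevmode
\begin{enumerate}
\item Let $\eps\ge n^{-1/3}$ and $\max\{100/\eps,\polylog(n)\}\le\tau\le n$. Every language in logspace-uniform $\NC$ has an efficient df-$\IPP$ with $\tau$ queries, $\tau$ samples and communication $\tO(n/\tau)$.
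\item Let $\eps=n^{-\alpha}$ for a constant $1/3<\alpha<1$, and let $\tau=\sqrt{n/\eps}/\log^2n$. Every df-$\IPP$ for $\RS_\eps$ with at most $\tau$ queries and $\tau$ samples has communication $\Omega(1/(\eps\log^2n))$. This exceeds $n/\tau$ by a polynomial factor.
\item Let $\eps\le n^{-2/3}$ and $100/\eps\le s\le q\le\kappa n/\log^3n$. Up to polylogarithmic factors, the optimal communication of df-$\IPP$s for logspace-uniform $\NC$, with unrestricted running time, is $\min\{1/\eps,\ n/(\eps^2qs)\}$.
\end{enumerate}
\end{corollary}

Item 2 answers the question of \cite{AGRR24} in the negative for their range of parameters: when $\eps$ is polynomially smaller than $1/\sqrt n$, even $(1/\eps)^{1+o(1)}$ queries and samples do not suffice to remove the term $1/\eps$. Theorem~\ref{thm:fast} begins to reduce this term at $\sqrt{n/\eps}$ queries and samples, which is where Item 2 stops applying.

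Two gaps remain. We do not know whether an efficient verifier can attain Theorem~\ref{thm:slow}. Also, because of the loss $\eps q\log n$, Theorem~\ref{thm:lower} does not match Theorem~\ref{thm:slow} for large $q$ when $\eps>n^{-2/3}$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c||c|c|c|c|c|}
\hline
$\eps$ & $q=s$ & Uniform \cite{RR20} & \cite{AGRR24} & Thm.~\ref{thm:fast} & Thm.~\ref{thm:slow} & Lower bound\\
\hline
$n^{-1/3}$ & $n^{0.9}$ & $n^{0.1}$ & $n^{1/3}$ & $n^{0.1}$ & $n^{0.1}$ & --\\
$n^{-0.4}$ & $n^{0.8}$ & $n^{0.2}$ & $n^{0.4}$ & $n^{0.3}$ & $n^{0.2}$ & --\\
$n^{-0.7}$ & $n^{0.8}$ & $n^{0.2}$ & $n^{0.7}$ & $n^{0.7}$ & $n^{0.7}$ & $n^{0.7}$\\
$n^{-0.7}$ & $n^{0.95}$ & $n^{0.05}$ & $n^{0.7}$ & $n^{0.6}$ & $n^{0.5}$ & $n^{0.5}$\\
\hline
\end{tabular}
\caption{Communication, up to polylogarithmic factors. The last column is Theorem~\ref{thm:lower}. We credit \cite{AGRR24} with the bound $n/q+1/\eps$ also for $q>\sqrt n$, since their protocol gives it when run with $O(1/\eps)$ samples.}
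\end{table}

\subsubsection{Samplable distributions in the white-box model}

In the white-box model of \cite{AGRR24}, both parties receive a circuit of size $\polylog(n)$ that samples $\sD$. There the term $1/\eps$ disappears from the communication altogether.

\begin{theorem}[\textbf{White-box $\IPP$ for $\NC$}]\label{thm:white}
Let $L$ be in logspace-uniform $\NC$, let $\polylog(n)\le q\le n$, and let $\eps\ge1/n$. Then $L$ has a white-box $\IPP$ over all distributions sampled by circuits of size $\polylog(n)$, with $q+O(1/\eps)$ queries and communication $\tO(n/q)$. It has $\polylog(n)$ rounds, verifier time $\tO(q+n/q+1/\eps)$, and prover time $\poly(n)$.
\end{theorem}

The corresponding result of \cite{AGRR24} covers product distributions only, loses $n^{o(1)}$ factors, and has a quasi-polynomial-time prover.

\subsection{Technical Overview}

\subsubsection{Proof outline of Theorems~\ref{thm:fast} and~\ref{thm:slow}}

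Let $d\approx n/q$. The prover first sends a checksum, which singles out at most one string $W$ within Hamming distance $d$ of $X$. If $X$ is $\eps$-far from $L$ and $W\in L$, then $X$ and $W$ differ on a set $E$ with $|E|\le d$ and $\sD(E)>\eps$. As in \cite{AGRR24}, it remains to compare $W$ with $X$ on a set $Q$ of sampled positions that meets $E$.

\paragraph{Agreeing on a set.} Once both parties know $Q$, a uniform $\IPP$ performs the comparison with $\tO(d)$ communication, however large $Q$ is. The task is therefore to \emph{agree} on $Q$ without transmitting it.

Since $|E|\le d$, positions of mass below $\theta\approx\eps/d$ contribute little to $\sD(E)$ and can be ignored. Above this threshold, two independent empirical distributions are close: after a smooth truncation, their squared Hellinger distance is about $\eta=1/(s\theta)$. Each party selects about $1/\eps$ positions from its own truncated empirical distribution, using common random thresholds. The two sets differ in about $\sqrt\eta/\eps$ positions, which a short algebraic sketch corrects. An inefficient coupling that treats the set as a whole pays for KL divergence in place of $\ell_1$ distance, and costs only about $\eta/\eps$.

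\subsubsection{Proof outline of Theorem~\ref{thm:lower}}

We hide $N$ special bits at random positions of a random codeword. Special bit $i$ has a level in $\{1,\dots,\ell\}$, and at level $j$ it is sampled about $j^2$ times. In a NO instance, each special bit is flipped with probability $\Theta(\eps)$. The cheating prover simply runs the honest strategy on the unflipped codeword.

\paragraph{Removing the queries.} Two players can simulate this interaction. Bob knows the levels and the unflipped special bits, and Alice knows the samples. Most of the codeword is public randomness. The verifier rarely finds an unsampled special bit, or one of the hidden symbols that absorb the parity checks. Bob can therefore afford to answer those queries explicitly.

\paragraph{A path of levels.} Samples cannot reliably tell adjacent levels apart, and an unsampled bit reveals nothing about its value. Thus the signed levels $-\ell,\dots,-1,1,\dots,\ell$ form a path whose neighbouring vertices look alike to Alice. A Poincar\'e inequality along this path shows that noticing the flips takes about $1/(\eps\ell^2)$ bits. The choices $N\approx n/(\eps q)$ and $\ell^2\approx\max\{1,s/N\}$ give the theorem.

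\subsection{Related Work}

\paragraph{Proofs of proximity.} The idea of isolating one nearby candidate and testing it on samples is from \cite{AGRR24}. Isolation by checksums appears in \cite{RRR21,RR20}. Sample-based $\IPP$s \cite{GR22} restrict the verifier to uniform samples, and proofs for distribution properties \cite{CG18,HR24} verify a property of $\sD$ itself. Couteau, Melissaris and Paris \cite{CMP26} study distribution-weighted Hamming weight. Given access to a sampler, they describe a sample by a short seed, as we do in Section~\ref{sec:white}. Wood \cite{Woo26} improves the uniform trade-off using quantum queries.

\paragraph{Correlated sampling.} Selection by common random thresholds is a classical form of coordinated sampling (see, e.g., \cite{Bro97}). Agreement between parties holding independent samples is the subject of replicability \cite{ILPS22}, where a similar gap between efficient and optimal algorithms arises \cite{HIKLY24}. Our sketch is the set reconciliation method of \cite{MTZ03,DORS08}. The inefficient coupling follows Braverman and Rao \cite{BR11}, in the form of the Poisson matching lemma of Li and Anantharam \cite{LA21}.

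\paragraph{Communication lower bounds.} Blais, Brody and Matulef \cite{BBM12} introduced two-party simulations of testers. Our direct sum and path argument adapt the $\ell_\infty$ lower bound of Bar-Yossef, Jayram, Kumar and Sivakumar \cite{BJKS04}. Bounds on a protocol's advantage that are linear in its information cost appear in \cite{BM13,GW16}.

\section{Preliminaries and definitions}

Parameters are logspace-computable functions of $n$, and $n$ is sufficiently large. We identify a string in $\{0,1\}^n$ with its support. Information is measured in nats. We use the standard inequality $\|\sqrt P-\sqrt{P'}\|_2^2\le\KL(P\|P')$ for distributions $P,P'$.

\subsection{Distribution-free $\IPP$s}

A string $X$ is \emph{$\eps$-far from $L$ along $\sD$} if $\Pr_{i\sim\sD}[X_i\ne W_i]>\eps$ for every $W\in L\cap\{0,1\}^n$.

\begin{definition}[df-$\IPP$ \cite{AGRR24}]
The verifier may make $q$ queries to $X$ and draw $s$ independent samples $(i,X_i)$ with $i\sim\sD$. The prover knows $X$ and $\sD$, but sees only the messages that the verifier sends. For every $\sD$ we require:
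\begin{itemize}
\item \emph{Completeness:} if $X\in L$, the honest prover makes the verifier accept with probability at least $2/3$.
\item \emph{Soundness:} if $X$ is $\eps$-far from $L$ along $\sD$, no prover makes the verifier accept with probability more than $1/3$.
\end{itemize}
The communication $c$ is the worst-case number of bits exchanged. As usual, the transcript so far determines who speaks next.
\end{definition}

We use the following uniform $\IPP$ as a black box, repeated three times to reduce its error.

\begin{theorem}[\cite{RR20}]\label{thm:rr}
Let $L'$ be in logspace-uniform $\NC$ and let $\polylog(n)\le d\le n$. There is an interactive proof in which the verifier always accepts members of $L'$ given the honest prover, and accepts strings at Hamming distance more than $d$ from $L'$ with probability at most $1/8$ given any prover. It has $\tO(n/d)$ queries, communication $\tO(d)$, $\polylog(n)$ rounds, verifier time $\tO(d+n/d)$, and prover time $\poly(n)$. The polylogarithmic factors depend only on the size and depth bounds for $L'$.
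\end{theorem}

\subsection{Set sketches}

Let $b=O(\log n)$ be the least number of the form $2\cdot3^j$ with $2^b>n$. Let $\F=\F_2[y]/(y^b+y^{b/2}+1)$, which is the field with $2^b$ elements, and let $\alpha_1,\dots,\alpha_n$ be its first $n$ nonzero elements. For $A\subseteq[n]$ define
\[
\sk_t(A)=\prod_{i\in A}(1-\alpha_iz)\bmod z^{t+1}.
\]
This polynomial is described by $tb$ bits. The next lemma is standard \cite{MTZ03,DORS08}, and is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:sketch}
Let $A,B\subseteq[n]$ and $t=O(n)$.
\begin{enumerate}
\item If $A\neq B$ and $\sk_t(A)=\sk_t(B)$, then $|A\triangle B|>t$.
\item If $|A\triangle B|\le t$, then $A$ can be computed from $B$ and $\sk_{2t}(A)$ in time $\poly(n)$.
\item $\sk_t(A)$ can be computed in time $\tO(|A|+t)$ from a list of the elements of $A$, and in logspace-uniform $\NC$ from the indicator string of $A$.
\end{enumerate}
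\end{lemma}

\section{Distribution-Free $\IPP$s for $\NC$}

In Section~\ref{sec:reduction} we reduce the construction of df-$\IPP$s to an agreement problem. Section~\ref{sec:truncate} proves the statistical lemma behind both of our solutions to that problem. These are given in Sections~\ref{sec:fast} and~\ref{sec:slow}.

\subsection{Reduction to Agreeing on a Set}\label{sec:reduction}

\begin{definition}[Selector]
A \emph{$(d,\eps)$-selector} with $s$ samples is a pair of randomised algorithms. $\Sel$ receives $s$ indices drawn from $\sD$, and outputs a subset $Q$ of them and a message. $\Rec$ receives the message and $s$ fresh indices drawn from $\sD$, and outputs a set $Q'$. For every $\sD$ we require:
\begin{itemize}
\item \emph{Agreement:} $\Pr[Q'=Q]\ge0.9$.
\item \emph{Hitting:} for every fixed $E\subseteq[n]$ with $|E|\le d$ and $\sD(E)>\eps$, we have $\Pr[Q\cap E=\emptyset]\le0.1$.
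\end{itemize}
\end{definition}

The \emph{trivial selector} lets $Q$ be the first $\lceil3/\eps\rceil$ samples and sends $Q$. Its message has $O(\eps^{-1}\log n)$ bits, and it misses $E$ with probability at most $e^{-3}<0.1$.

\begin{lemma}\label{lem:reduction}
Let $L$ be in logspace-uniform $\NC$ and let $\polylog(n)\le d\le n/\log n$. Given a $(d,\eps)$-selector with $s$ samples and $w$-bit messages, $L$ has a df-$\IPP$ with $\tO(n/d)$ queries, $s$ samples, communication $\tO(d)+w$, and $\polylog(n)$ rounds. Apart from the selector, the verifier takes time $\tO(d+n/d+s)$ and the prover takes time $\poly(n)$. The hidden factors do not depend on $d$.
\end{lemma}

\begin{proof}
For $x\in\{0,1\}^n$, let $\sigma(x)$ list the values of the polynomial $\sk_{2d}(x)$ at $\alpha_1,\dots,\alpha_{4d+1}$. This list has $O(n)$ bits. Pad it with zeros to length exactly $\beta n$, for a fixed constant $\beta$, and put $\Enc(x)=(x,\sigma(x))$. The padding is never transmitted.

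Distinct strings have encodings at Hamming distance more than $2d$. If their sketches are equal, this is Item 1 of Lemma~\ref{lem:sketch}. Otherwise the sketches are distinct polynomials of degree at most $2d$, so they differ on at least $2d+1$ of the evaluation points. Define
\[
L'=\big\{\big(\Enc(x),\Enc(a),\Enc(a\wedge x)\big)\ :\ x\in L\cap\{0,1\}^n,\ a\in\{0,1\}^n\big\}.
\]
Its members have length $O(n)$. Membership is decided by checking $x\in L$ and recomputing the encodings. Hence $L'$ is in logspace-uniform $\NC$, with size and depth bounds independent of $d$.

\begin{protocol}[df-$\IPP$ from a selector]\label{pcl:main}\leavevmode
\begin{enumerate}
\item The prover sends $\sigma^*$, claimed to be $\sigma(X)$.
\item The verifier runs $\Sel$ on its sampled indices to obtain $Q$, and sends the message. The prover runs $\Rec$.
\item The parties run Theorem~\ref{thm:rr} for $L'$, with distance $d$, on the string
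\[
Y=\big((X,\sigma^*),\ \Enc(Q),\ \Enc(Q\wedge X)\big).
\]
The verifier accepts if and only if that protocol accepts.
\end{enumerate}
\end{protocol}

\textbf{Complexity:} The verifier knows $Q\wedge X$ from the labels of its samples. It computes $\sigma(Q)$ and $\sigma(Q\wedge X)$ in time $\tO(s+d)$, by Lemma~\ref{lem:sketch} and fast multipoint evaluation. It can then answer each query to $Y$ in polylogarithmic time, with at most one query to $X$. The stated bounds follow from Theorem~\ref{thm:rr}.

\textbf{Completeness:} If $X\in L$ and $\sigma^*=\sigma(X)$, then $Y\in L'$. With probability at least $0.9$ the prover recovers $Q$. It then knows $Y$, and the verifier accepts.

\textbf{Soundness:} Let $X$ be $\eps$-far from $L$ along $\sD$, and fix $\sigma^*$. At most one string $W$ has $\Enc(W)$ within distance $d$ of $(X,\sigma^*)$. If there is no such $W$ in $L$, then $Y$ is at distance more than $d$ from $L'$.

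Otherwise, let $E=\{i:W_i\ne X_i\}$. Then $|E|\le d$ and $\sD(E)>\eps$, and $E$ is fixed before Step 2. So $Q$ meets $E$ with probability at least $0.9$. Suppose it does, and suppose that the member of $L'$ given by $(x,a)$ is within distance $d$ of $Y$. The first block forces $x=W$, the second forces $a=Q$, and the third forces $Q\wedge W=Q\wedge X$. This contradicts $Q\cap E\ne\emptyset$. The verifier therefore accepts with probability at most $0.1+1/8<1/3$.
\end{proof}

\subsection{Truncated Empirical Distributions}\label{sec:truncate}

For the rest of this section, let $100/\eps\le s\le n$ and put
\[
\theta=\frac{\eps}{8d},\qquad \eta=\frac{4d}{\eps s},\qquad T=\frac{200}{\eps},\qquad
f(x)=\sqrt{\max\{x,\theta\}}-\sqrt\theta,\qquad \varphi(x)=f(x)^2 .
\]
Note that $0\le\varphi(x)\le x$ for $x\ge0$. Let $p$ and $p'$ be the empirical distributions of the samples held by $\Sel$ and $\Rec$, respectively.

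\begin{lemma}\label{lem:stable}
The following hold for every $\sD$.
\begin{enumerate}
\item $\E\sum_i\big(f(p_i)-f(p'_i)\big)^2\le\eta$, and $\E\sum_i|\varphi(p_i)-\varphi(p'_i)|\le2\sqrt\eta$.
\item If $|E|\le d$ and $\sD(E)>\eps$, then $T\sum_{i\in E}\varphi(p_i)\ge25$ with probability at least $0.96$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f$ is $1/(2\sqrt\theta)$-Lipschitz, and $\E(p_i-p_i')^2\le2\sD(i)/s$. So the first expectation is at most $1/(2\theta s)=\eta$. The vectors $f(p)$ and $f(p')$ have Euclidean norm at most $1$. By Cauchy--Schwarz, $\sum_i|\varphi(p_i)-\varphi(p_i')|\le2\|f(p)-f(p')\|_2$, and Jensen's inequality gives the second bound.

For Item 2, we have $\varphi(x)\ge x/2-\theta$ for all $x\ge0$. This is clear for $x<\theta$, and for $x\ge\theta$ the difference of the two sides is $(\sqrt{x/2}-\sqrt{2\theta})^2$. By Chebyshev's inequality, $p(E)\ge\sD(E)/2$ except with probability $4/(s\sD(E))\le0.04$. In that case $\sum_{i\in E}\varphi(p_i)\ge\eps/4-d\theta=\eps/8$.
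\end{proof}

\subsection{Proof of Theorem~\ref{thm:fast}}\label{sec:fast}

\begin{lemma}\label{lem:fastsel}
If $\eta\le1$, there is a $(d,\eps)$-selector with $s$ samples and messages of $\tO(1+\sqrt\eta/\eps)$ bits. $\Sel$ runs in time $\tO(s)$ and $\Rec$ runs in time $\poly(n)$.
\end{lemma}

\begin{proof}
Let $M$ be the power of two in $[4n,8n)$, and let $\Delta=\lceil20T\sqrt\eta+5\rceil=O(s)$. Fix a rounding $\rho$, computable in polylogarithmic time, whose values are nonnegative multiples of $1/M$ and satisfy
\[
0\le\min\{1,T\varphi(x)\}-\rho(x)\le2/M .
\]

\begin{protocol}[Efficient selector]\leavevmode
\begin{enumerate}
\item $\Sel$ draws $h:[n]\to\{0,\dots,M-1\}$ from a pairwise independent family with $O(\log n)$-bit descriptions. It sets $Q=\{i:h(i)<M\rho(p_i)\}$ and sends $h$ and $\sk_{2\Delta}(Q)$.
\item $\Rec$ sets $B=\{i:h(i)<M\rho(p'_i)\}$ and applies Item 2 of Lemma~\ref{lem:sketch} to $B$ and the sketch.
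\end{enumerate}
\end{protocol}

Since $\rho(0)=0$, the set $Q$ contains only sampled indices. The bounds on time and message length follow from Lemma~\ref{lem:sketch}.

\textbf{Agreement:} Given $p$ and $p'$, index $i$ lies in $Q\triangle B$ with probability
\[
|\rho(p_i)-\rho(p_i')|\le T|\varphi(p_i)-\varphi(p_i')|+2/M .
\]
By Lemma~\ref{lem:stable}, $\E|Q\triangle B|\le2T\sqrt\eta+1/2\le\Delta/10$. By Markov's inequality, $|Q\triangle B|\le\Delta$ with probability at least $0.9$, and then $\Rec$ outputs $Q$.

\textbf{Hitting:} Fix $p$ with $T\sum_{i\in E}\varphi(p_i)\ge25$. If $T\varphi(p_i)\ge1$ for some $i\in E$, then $i\in Q$ except with probability $2/M$. Otherwise $|Q\cap E|$ is a sum of pairwise independent indicators with mean at least $25-2n/M\ge24$. By Chebyshev's inequality it is zero with probability at most $1/24$. The total failure probability is at most $0.04+1/24<0.1$.
\end{proof}

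\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Choose $d=(n/q)\cdot\polylog(n)$ so that Lemma~\ref{lem:reduction} applies and uses at most $q$ queries. The hypothesis $q\ge\polylog(n)$ ensures $d\le n/\log n$. Use the trivial selector if $\eta>1$, and Lemma~\ref{lem:fastsel} otherwise. The communication is $\tO(d+\min\{1,\sqrt\eta\}/\eps)$, and $\eta=\tO(n/(\eps qs))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:slow}}\label{sec:slow}

Theorem~\ref{thm:slow} follows in the same way from the next lemma, which replaces $\sqrt\eta$ by $\eta$.

\begin{lemma}
There is a $(d,\eps)$-selector with $s$ samples and messages of $\tO(1+\eta/\eps)$ bits.
\end{lemma}

We need a standard comparison of KL divergence with Hellinger distance, proved in Appendix~\ref{app}.

\begin{claim}\label{clm:kl}
If $\lambda\ge0$, $\lambda'>0$, $R\ge1$ and $\lambda\le R\lambda'$, then
$\KL\big(\Poi(\lambda)\,\|\,\Poi(\lambda')\big)\le(5+4\ln R)(\sqrt\lambda-\sqrt{\lambda'})^2$.
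\end{claim}

\begin{proof}[Proof of the lemma]
Let $\lambda_i=T\varphi(p_i)$ and $\lambda_i'=T\varphi(p_i')+1/n$. Let $\mu$ be the law of the set that contains each $i$ independently with probability $1-e^{-\lambda_i}$. Define $\nu$ in the same way from $\lambda'$. These are the laws of the supports of Poisson vectors, and $\lambda_i\le Tn\lambda_i'$. Also,
\[
\big(\sqrt{\lambda_i}-\sqrt{\lambda_i'}\big)^2\le2T\big(f(p_i)-f(p_i')\big)^2+2/n .
\]
Data processing, Claim~\ref{clm:kl} and Lemma~\ref{lem:stable} now give
\[
\E\,\KL(\mu\|\nu)\le\Lambda_0:=\big(5+4\ln(Tn)\big)(2T\eta+2).
\]
Put $\Lambda=100(\Lambda_0+1)=\tO(1+\eta/\eps)$.

We first allow shared randomness. It consists of independent rate-one exponential variables $\xi_A$, one for each $A\subseteq[n]$, and a uniformly random function $g$ from subsets of $[n]$ to strings of $\lceil2\Lambda\rceil+14$ bits.

\begin{protocol}[Selector with shared randomness]\leavevmode
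\begin{enumerate}
\item $\Sel$ outputs the set $Q$ that minimises $\xi_Q/\mu(Q)$, and sends $g(Q)$.
\item $\Rec$ lists all sets $A$ in increasing order of $\xi_A/\nu(A)$, and outputs the first whose value under $g$ equals the message.
\end{enumerate}
\end{protocol}

Fix $p$ and $p'$. By the basic properties of exponential variables, $Q$ has law $\mu$, and the minimum $y=\xi_Q/\mu(Q)$ is a rate-one exponential independent of $Q$. Given $Q$ and $y$, every other $\xi_A$ is $y\mu(A)$ plus a rate-one exponential. In particular, $Q$ contains only sampled indices.

\textbf{Hitting:} Given $p$, the set $Q$ misses $E$ with probability $\exp(-\sum_{i\in E}\lambda_i)$. By Lemma~\ref{lem:stable}, the total failure probability is at most $0.04+e^{-25}$.

\textbf{Agreement:} The negative part of $\ln(\mu(Q)/\nu(Q))$ has expectation at most $\E[\nu(Q)/\mu(Q)]\le1$. Hence its positive part has expectation at most $\Lambda_0+1$, and $\mu(Q)/\nu(Q)\le e^\Lambda$ except with probability $0.01$.

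A set $A\ne Q$ precedes $Q$ in the list only if $\xi_A<\nu(A)\,y\,\mu(Q)/\nu(Q)$. The conditional density of $\xi_A$ is at most $1$, so this has probability at most $\nu(A)\,y\,\mu(Q)/\nu(Q)$. Summing over $A$ and averaging over $y$, the expected number of sets preceding $Q$ is at most $\mu(Q)/\nu(Q)$. So, except with a further probability $0.01$, at most $100e^\Lambda$ sets precede $Q$. One of them collides with $Q$ under $g$ with probability at most $100\cdot2^{-14}<0.01$. Agreement therefore fails with probability at most $0.03$.

\textbf{Removing the shared randomness:} We use Newman's argument \cite{New91}. For fixed $(p,p')$, the event $Q'\ne Q$ depends only on the shared randomness. So does the event $Q\cap E=\emptyset$ for fixed $(p,E)$. There are at most $n^{2s}+2^nn^s$ such events. By Hoeffding's inequality and a union bound, some list of $O(s\log n+n)$ values of the shared randomness approximates all their probabilities to within $0.01$. We fix this list. $\Sel$ picks a uniformly random entry and adds its index, which has $O(\log n)$ bits, to the message. Both failure probabilities remain below $0.1$.
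\end{proof}

\section{Lower Bounds for Distribution-Free $\IPP$s}

Section~\ref{sec:game} proves a lower bound for a two-party game with no oracles and no untrusted party. Section~\ref{sec:lbproof} turns any df-$\IPP$ for $\RS_\eps$ into a protocol for this game.

\subsection{The Sign-Flip Game}\label{sec:game}

Fix integers $N,\ell\ge1$ and $\delta\in[0,1/2]$. Independently for each $i\in[N]$, draw:
\begin{itemize}
\item a \emph{signed level} $u_i\in\{\pm1,\dots,\pm\ell\}$, where the value $u$ has probability $|u|/(\ell(\ell+1))$;
\item a \emph{count} $k_i\sim\Poi(u_i^2)$;
\item a \emph{flip} $e_i\in\{\pm1\}$, independent of $(u_i,k_i)$, which equals $-1$ with probability $\delta$.
\end{itemize}
Bob receives $(u_i)_{i\in[N]}$. Alice receives $(v_i)_{i\in[N]}$, where $v_i=e_i\,\sgn(u_i)\,k_i$. Call this input distribution $G_\delta$.

\begin{lemma}\label{lem:game}
Every randomised protocol that communicates at most $C$ bits, including its output, satisfies
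\[
\Pr_{G_0}[\mathrm{accept}]-\Pr_{G_\delta}[\mathrm{accept}]\le O\big(\delta\,\ell^2\log(2\ell)\,C\big).
\]
\end{lemma}

We first treat one coordinate. Let $\mu$ be the law of $(u_1,v_1)$ under $G_0$. It is invariant under $(u,v)\mapsto(-u,-v)$.

\begin{claim}\label{clm:one}
For each signed level $u$ and integer $v$, let $P_{u,v}$ be a distribution on a fixed finite set. Suppose that $P_{u,v}(\pi)=A_\pi(v)B_\pi(u)$ for nonnegative functions $A_\pi,B_\pi$. Draw $(u,v)\sim\mu$ and $\Pi\sim P_{u,v}$, and let $J=I(\Pi;v\mid u)+I(\Pi;u\mid v)$. Then every set $S$ of outcomes satisfies
\[
\E_\mu\big[P_{u,v}(S)-P_{u,-v}(S)\big]\le O\big(\ell^2\log(2\ell)\big)\cdot J .
\]
\end{claim}

\begin{proof}
Write $F_{u,v}=\sqrt{P_{u,v}}$, viewed as a Euclidean vector. The product form gives $P_{u,-v}P_{-u,v}=P_{u,v}P_{-u,-v}$ pointwise. By the AM--GM inequality, again pointwise,
\[
P_{u,v}+P_{-u,-v}-P_{u,-v}-P_{-u,v}\le(F_{u,v}-F_{-u,-v})^2 .
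\]
Summing over $S$ and using the symmetry of $\mu$, we obtain
\begin{equation}\label{eq:cut}
\E_\mu\big[P_{u,v}(S)-P_{u,-v}(S)\big]\le\tfrac12\,\E_\mu\|F_{u,v}-F_{-u,-v}\|^2 .
\end{equation}

Let $\psi_u=\sqrt{\E_{v|u}P_{u,v}}$ and $\chi_v=\sqrt{\E_{u|v}P_{u,v}}$. Mutual information is an expected KL divergence, so
\begin{equation}\label{eq:info}
\E_\mu\|F_{u,v}-\psi_u\|^2+\E_\mu\|F_{u,v}-\chi_v\|^2\le J .
\end{equation}
Put $g_u=\E_{v|u}\|\psi_u-\chi_v\|^2$. Then \eqref{eq:info} gives $\sum_u\mu(u)g_u\le2J$.

Let $u,u'$ be neighbours on the path $-\ell,\dots,-1,1,\dots,\ell$. We claim that
\[
\omega:=\sum_v\min\{\mu(v|u),\mu(v|u')\}\ge1/6 .
\]
For $\{u,u'\}=\{-1,1\}$, the term $v=0$ contributes $1/e$. Otherwise, up to a common sign, the two laws are $\Poi(j^2)$ and $\Poi((j+1)^2)$. A direct computation gives $\sum_v\sqrt{\mu(v|u)\mu(v|u')}=e^{-1/2}$. By Cauchy--Schwarz this sum is at most $\sqrt{2\omega}$, so $\omega\ge1/(2e)>1/6$.

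For every $v$ we have $\|\psi_u-\psi_{u'}\|^2\le2\|\psi_u-\chi_v\|^2+2\|\psi_{u'}-\chi_v\|^2$. Weighting by $\min\{\mu(v|u),\mu(v|u')\}$ and summing gives $\|\psi_u-\psi_{u'}\|^2\le12(g_u+g_{u'})$. We now apply the triangle inequality along the path, and then Cauchy--Schwarz. For every $u$,
\[
\|\psi_u-\psi_{-u}\|^2\le48\Big(\sum_w\sqrt{g_w}\Big)^2\le48\sum_w\frac1{\mu(w)}\cdot\sum_w\mu(w)g_w=O\big(\ell^2\log(2\ell)\big)\cdot J ,
\]
because $\sum_w1/\mu(w)=2\ell(\ell+1)\sum_{j\le\ell}1/j$. Finally, \eqref{eq:info} and the symmetry of $\mu$ give
\[
\E_\mu\|F_{u,v}-F_{-u,-v}\|^2\le3\Big(J+\max_u\|\psi_u-\psi_{-u}\|^2+J\Big).
\]
Substituting into \eqref{eq:cut} proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
By averaging over its coins, we may assume that the protocol is deterministic. Let $\Pi$ be its transcript and let $a(\delta)$ be its acceptance probability under $G_\delta$. The function $a$ is a polynomial, and
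\[
-a'(\delta)=\sum_{i=1}^N\big(\Pr[\mathrm{accept}\mid e_i=1]-\Pr[\mathrm{accept}\mid e_i=-1]\big).
\]
It suffices to bound this sum by $O(\ell^2\log(2\ell)C)$ for every $\delta\in[0,1/2]$, and then integrate.

Let $R_i$ consist of $e_i$, a fresh fair coin, and either $u_i$ or $v_i$ according to the coin. Given $R=(R_1,\dots,R_N)$, the pairs $(u_i,v_i)$ are independent, and one entry of each pair is constant.

Fix $i$ and a value $\rho$ of $R_{-i}$. Let $P_{u,v}$ be the law of the transcript when coordinate $i$ is set to $(u,v)$ and the other coordinates are drawn conditioned on $\rho$. The remaining inputs of Alice and Bob are independent, and the inputs that produce a given transcript form a rectangle. Thus $P_{u,v}$ has the product form of Claim~\ref{clm:one}. Let $J_{i,\rho}$ be the quantity $J$ for this family. Applying the claim to the set of accepting transcripts gives
\[
-a'(\delta)\le O\big(\ell^2\log(2\ell)\big)\sum_i\E_\rho J_{i,\rho}.
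\]
On the other hand, mutual information is superadditive over conditionally independent coordinates. Keeping only the contribution of $e_i=1$ in each term, we get
\[
C\ge H(\Pi)\ge\sum_iI(\Pi;u_i,v_i\mid R)\ge\frac{1-\delta}2\sum_i\E_\rho J_{i,\rho}.
\]
So $\sum_i\E_\rho J_{i,\rho}\le4C$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:lbproof}

Let $m=\lfloor n/b\rfloor$ and $r=\lceil3\eps n\rceil$. The language $\RS_\eps$ consists of the $n$-bit strings that list the $m$ \emph{symbols} $g(\alpha_1),\dots,g(\alpha_m)$ of a polynomial $g$ over $\F$ of degree less than $m-r$, followed by zeros. Membership is decided in logspace-uniform $\NC$ by interpolation. Any assignment to $m-r$ symbols extends to exactly one codeword, and distinct codewords differ in more than $r$ symbols.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $(P,V)$ be a df-$\IPP$ as in the statement. We may assume that $\eps\le1/\log^2n$, since otherwise the claimed bound is negative. For a small absolute constant $\gamma$ to be fixed below, and for $\kappa\le\gamma/100$, set
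\[
N=\left\lceil\frac{\gamma n}{\eps q\log^3n}\right\rceil,\qquad
\ell=\left\lceil\sqrt{s/N}\right\rceil,\qquad Z=2N\ell^2,\qquad\delta=8\eps .
\]
For large $n$, the hypotheses give $100/\eps\le N\le\min\{m/2,n/800\}$, $r\le m/2$, and $400\le2s\le Z=O(n)$. We build a protocol for the sign-flip game with these values of $N$ and $\ell$.

\paragraph{The instance.} Using public randomness, the players choose:
\begin{itemize}
\item a uniformly random injection $\iota:[N]\to[m]$. We call symbol $\iota(i)$ \emph{special}, and call its first bit \emph{special bit $i$};
\item a uniformly random set $K$ of $r$ non-special symbols;
\item uniformly random values for all bits of the symbols outside $K$, except the special bits.
\end{itemize}
Identify bits with signs. Bob sets special bit $i$ to $\sgn(u_i)$, and fills in $K$ to obtain a codeword $W$. For every value of $\iota$, $K$, the levels $|u_i|$ and the counts $k_i$, the symbols outside $K$ are uniform and independent. Therefore
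\begin{equation}\label{eq:indep}
W\text{ is a uniformly random codeword, independent of }\big(\iota,K,(|u_i|,k_i)_{i\in[N]}\big).
\end{equation}

Let $X$ be $W$ with special bit $i$ flipped whenever $e_i=-1$. Let $\sD$ place mass $u_i^2/Z$ on special bit $i$, and spread the remaining mass uniformly over all $n$ positions. The remaining mass is at least $1/2$. Bob knows $W$ and $\sD$.

Call symbol $\iota(i)$ \emph{unseen} if $k_i=0$. Alice knows which symbols are unseen. She also knows every symbol of $X$ that is neither unseen nor in $K$, because $v_i\ne0$ reveals special bit $i$ of $X$.

\begin{claim}\label{clm:far}
Under $G_\delta$, the string $X$ is $\eps$-far from $\RS_\eps$ along $\sD$ with probability at least $0.98$.
\end{claim}

\begin{proof}
Let $H=\sum_{i:e_i=-1}u_i^2/Z$. Since $\E u_i^2=\ell(\ell+1)/2$, we have $\E H\ge\delta/4=2\eps$. The $N$ contributions to $H$ are independent and lie in $[0,1/(2N)]$, so $\mathrm{Var}\,H\le\E H/(2N)$. By Chebyshev's inequality, $H>\eps$ except with probability $1/(N\eps)\le0.01$. In that case $X$ is $\eps$-far from $W$ along $\sD$.

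By Markov's inequality, at most $100\delta N\le\eps n$ bits are flipped, except with probability $0.01$. Every other codeword then differs from $X$ in more than $r-\eps n\ge2\eps n$ bits. Each bit has mass at least $1/(2n)$.
\end{proof}

\paragraph{The simulation.} Set
\[
t_1=c+7+\left\lceil\frac{2200\,qN}{\ell^2m}\right\rceil,\qquad t_2=\left\lceil\frac{400\,qr}{m}\right\rceil .
\]

\begin{protocol}[Two-party simulation of a df-$\IPP$]\leavevmode
\begin{enumerate}
\item Bob sends $\sum_iu_i^2$.
\item Alice forms a list with $k_i$ copies of the position of special bit $i$, for each $i$, and $\Poi(Z-\sum_iu_i^2)$ further independent uniform positions. She shuffles the list. If it has fewer than $s$ entries, she rejects. Otherwise its first $s$ entries are the sampled indices.
\item Alice runs $V$, and Bob runs the honest prover $P(W,\sD)$. When a query or a sample label lies in an unseen symbol or a symbol of $K$ that she has not yet requested, Alice requests that symbol. Bob replies with its value in $W$. Alice answers all other accesses herself.
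\item Alice rejects instead of requesting more than $t_1$ unseen symbols or more than $t_2$ symbols of $K$. Otherwise she announces the decision of $V$.
\end{enumerate}
\end{protocol}

Each request costs $O(\log n)$ bits, and signalling whether a request is pending costs $O(1)$ bits per step. Since $m=\Theta(n/\log n)$ and $\eps q\ge1$, the communication is at most
\begin{equation}\label{eq:cost}
C=O\big((t_1+t_2)\log n\big)=O\left((c+\eps q\log n)\log n+\frac{qN\log^2n}{\ell^2n}\right).
\end{equation}

Condition on $W,\iota,K,u,e$, which fix $X$ and $\sD$. By Poisson splitting, Alice's list has $\Poi(Z)$ entries, and given its length the entries are independent samples from $\sD$. The list is too short with probability at most $4/Z\le0.01$, by Chebyshev's inequality. When it is long enough, define the \emph{true execution} to be the interaction of $V$ with $P(W,\sD)$, using the same samples and coins, but with oracle $X$ and no limits on requests. It accesses at most $q+s\le2q$ symbols.

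\paragraph{Acceptance under $G_0$.} Here $X=W$, so the simulation follows the true execution unless a limit is exceeded. By completeness, the true execution takes place and accepts with probability at least $2/3-0.01$. We bound the probability of exceeding each limit.

By \eqref{eq:indep}, $K$ is independent of the true execution given $\iota$. It is a uniformly random $r$-subset of at least $m/2$ symbols. The expected number of its symbols that are accessed is therefore at most $4qr/m$. This number exceeds $t_2$ with probability at most $0.01$.

The unseen symbols need more care, because the prover knows where the special symbols are. We have
\[
\Pr[k_i=0]=\frac{2}{\ell(\ell+1)}\sum_{j\le\ell}je^{-j^2}\le\frac1{\ell^2}.
\]
So the number $N_0$ of unseen symbols is at most $100N/\ell^2$, except with probability $0.01$. Condition on $W$, on levels and counts satisfying this bound, on the values $\iota(i)$ with $k_i>0$, on the shuffled list, and on the coins of $V$. By \eqref{eq:indep}, the unseen symbols still form a uniformly random $N_0$-subset of at least $m/2$ symbols.

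For each of the at most $2^c$ sequences of prover bits, the set of symbols accessed by $V$ is now fixed and has size at most $2q$. The probability that this set contains at least $t_1$ unseen symbols is at most
\[
\binom{2q}{t_1}\left(\frac{2N_0}m\right)^{t_1}\le\left(\frac{400e\,qN}{t_1\ell^2m}\right)^{t_1}\le2^{-t_1}\le2^{-c-7}.
\]
By a union bound over the sequences, the limit $t_1$ is exceeded with conditional probability at most $2^{-7}<0.01$. Altogether,
\[
\Pr_{G_0}[\mathrm{accept}]\ge2/3-0.04>0.62 .
\]

\paragraph{Acceptance under $G_\delta$.} For fixed $X$ and $\sD$, the strategy $P(W,\sD)$ is one particular cheating prover. By soundness and Claim~\ref{clm:far}, the true execution takes place and accepts with probability at most $1/3+0.02$.

If the simulation accepts, then either the true execution accepts, or Alice has requested an unseen symbol $\iota(i)$ with $e_i=-1$. The simulation is determined by $u$, $v$ and the players' coins. Given these, each $e_i$ with $v_i=0$ still equals $-1$ with probability $\delta$. Alice requests at most $t_1$ unseen symbols, so
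\[
\Pr_{G_\delta}[\mathrm{accept}]\le0.36+\delta t_1 .
\]

\paragraph{Conclusion.} Lemma~\ref{lem:game} gives $0.26\le\delta t_1+O(\delta\ell^2\log(2\ell)C)$. By \eqref{eq:cost}, there is an absolute constant $B\ge1$, independent of $\gamma$, such that
\[
1\le B\,\eps\ell^2\log^2n\cdot(c+\eps q\log n)+B\cdot\frac{\eps qN\log^3n}{n}.
\]
The last term is at most $2B\gamma$. Fix $\gamma=1/(4B)$. Then
\begin{equation}\label{eq:final}
c+\eps q\log n\ge\frac1{2B\,\eps\ell^2\log^2n}.
\end{equation}
Since $\ell^2\le4\max\{1,s/N\}$, we have
\[
\frac1{\eps\ell^2}\ge\frac14\min\left\{\frac1\eps,\ \frac{\gamma n}{\eps^2qs\log^3n}\right\}.
\]
This proves the first statement for a small enough $\kappa$.

\paragraph{Provers that do not depend on $\sD$.} Keep $N$ as above and take $\ell=1$. Let $\sD$ place mass $1/(2N)$ on each special bit $i$ with $k_i>0$, and spread the rest uniformly. Now Alice knows $\sD$, so in place of Steps 1 and 2 she draws $s$ samples from it directly. Bob does not know $\sD$, but he can still run $P(W)$.

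In Claim~\ref{clm:far}, let $H$ be the number of $i$ with $e_i=-1$ and $k_i>0$, divided by $2N$. Then $\E H=\delta(1-1/e)/2\ge\delta/4$, and the proof is unchanged. To fix $X$ and $\sD$, we now condition on the counts as well. The sampled indices depend on $\iota$ only through its values at indices with $k_i>0$, so both acceptance bounds hold as before. We obtain \eqref{eq:final} with $\ell=1$, which is the second statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regimes}]
For Item 1, apply Theorem~\ref{thm:fast} with $q=s=\tau$. When $\eps\ge n^{-1/3}$ we have $\sqrt{n/(\eps^3\tau^2)}\le n/\tau$.

For Item 2, apply Theorem~\ref{thm:lower} with $q=s=\tau$. The minimum equals $1/\eps=n^\alpha$. Both $\eps\tau\log n$ and $n/\tau$ are $\tO(n^{(1-\alpha)/2})$, and $(1-\alpha)/2<\alpha$.

For Item 3, we have $n/q\le\eps n\le1/\eps$ and $s\le n\le1/\eps^2$. So in Theorem~\ref{thm:slow} the term $n/q$ is at most the minimum. In Theorem~\ref{thm:lower}, we have $1/(\eps^2q)\ge n^{1/3}$ and $n/(\eps^3q^2s\log^3n)\ge n^3/(q^3\log^3n)\ge\kappa^{-3}\log^6n$. Hence the subtracted term is negligible compared with the main term.
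\end{proof}

\section{$\IPP$s over Samplable Distributions}\label{sec:white}

When a sampler is available, the verifier can describe a hitting set by a short seed.

\begin{proof}[Proof of Theorem~\ref{thm:white}]
Let $\mathcal C:\{0,1\}^\lambda\to[n]$ be the sampling circuit, and let $t=\lceil10/\eps\rceil$. By adding unused inputs, we may assume that $2^\lambda\ge t$ and $\lambda\le\polylog(n)$.

Run Protocol~\ref{pcl:main} with $d=(n/q)\cdot\polylog(n)$, replacing Step 2 as follows. The verifier sends an $O(\lambda)$-bit seed for pairwise independent uniform strings $y_1,\dots,y_t\in\{0,1\}^\lambda$. Both parties compute $Q=\{\mathcal C(y_1),\dots,\mathcal C(y_t)\}$, and the verifier queries $X$ on $Q$.

The parties always agree on $Q$. If $\sD(E)>\eps$, then by Chebyshev's inequality $Q$ misses $E$ with probability at most $1/(t\eps)\le0.1$. The proof of Lemma~\ref{lem:reduction} uses only these two facts and the verifier's knowledge of $X$ on $Q$. The new step costs $t$ queries, $\polylog(n)$ bits of communication, and time $\tO(t)$.
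\end{proof}

\begin{thebibliography}{HIKLY24}
\small
\bibitem[AGRR24]{AGRR24} H. Aaronson, T. Gur, N. Rajgopal, R. D. Rothblum. Distribution-free proofs of proximity. CCC 2024. arXiv:2308.08874.
\bibitem[BBM12]{BBM12} E. Blais, J. Brody, K. Matulef. Property testing lower bounds via communication complexity. \emph{Computational Complexity}, 2012.
\bibitem[BJKS04]{BJKS04} Z. Bar-Yossef, T. S. Jayram, R. Kumar, D. Sivakumar. An information statistics approach to data stream and communication complexity. \emph{JCSS}, 2004.
\bibitem[BM13]{BM13} M. Braverman, A. Moitra. An information complexity approach to extended formulations. STOC 2013.
\bibitem[BR11]{BR11} M. Braverman, A. Rao. Information equals amortized communication. FOCS 2011.
\bibitem[Bro97]{Bro97} A. Broder. On the resemblance and containment of documents. SEQUENCES 1997.
\bibitem[CG18]{CG18} A. Chiesa, T. Gur. Proofs of proximity for distribution testing. ITCS 2018.
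\bibitem[CMP26]{CMP26} G. Couteau, N. Melissaris, T. Paris. Interactive proofs of proximity for model evaluation. arXiv:2609.32007, 2026.
\bibitem[DORS08]{DORS08} Y. Dodis, R. Ostrovsky, L. Reyzin, A. Smith. Fuzzy extractors: how to generate strong keys from biometrics and other noisy data. \emph{SIAM J. Comput.}, 2008.
\bibitem[EKR04]{EKR04} F. Erg\"un, R. Kumar, R. Rubinfeld. Fast approximate probabilistically checkable proofs. \emph{Information and Computation}, 2004.
\bibitem[GGR98]{GGR98} O. Goldreich, S. Goldwasser, D. Ron. Property testing and its connection to learning and approximation. \emph{JACM}, 1998.
\bibitem[GR22]{GR22} G. Goldberg, G. N. Rothblum. Sample-based proofs of proximity. ITCS 2022.
\bibitem[GW16]{GW16} M. G\"o\"os, T. Watson. Communication complexity of set-disjointness for all probabilities. \emph{Theory of Computing}, 2016.
\bibitem[HIKLY24]{HIKLY24} M. Hopkins, R. Impagliazzo, D. Kane, S. Liu, C. Ye. Replicability in high dimensional statistics. FOCS 2024.
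\bibitem[HR24]{HR24} T. Herman, G. N. Rothblum. Interactive proofs for general distribution properties. FOCS 2024.
\bibitem[ILPS22]{ILPS22} R. Impagliazzo, R. Lei, T. Pitassi, J. Sorrell. Reproducibility in learning. STOC 2022.
\bibitem[KR15]{KR15} Y. T. Kalai, R. D. Rothblum. Arguments of proximity. CRYPTO 2015.
\bibitem[LA21]{LA21} C. T. Li, V. Anantharam. A unified framework for one-shot achievability via the Poisson matching lemma. \emph{IEEE Trans. Inf. Theory}, 2021.
\bibitem[MTZ03]{MTZ03} Y. Minsky, A. Trachtenberg, R. Zippel. Set reconciliation with nearly optimal communication complexity. \emph{IEEE Trans. Inf. Theory}, 2003.
\bibitem[New91]{New91} I. Newman. Private vs.\ common random bits in communication complexity. \emph{Inf. Process. Lett.}, 1991.
\bibitem[RR20]{RR20} G. N. Rothblum, R. D. Rothblum. Batch verification and proofs of proximity with polylog overhead. TCC 2020. ECCC TR20-157, revised June 2026.
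\bibitem[RRR21]{RRR21} O. Reingold, G. N. Rothblum, R. D. Rothblum. Constant-round interactive proofs for delegating computation. \emph{SIAM J. Comput.}, 2021.
\bibitem[RS96]{RS96} R. Rubinfeld, M. Sudan. Robust characterizations of polynomials with applications to program testing. \emph{SIAM J. Comput.}, 1996.
\bibitem[RVW13]{RVW13} G. N. Rothblum, S. Vadhan, A. Wigderson. Interactive proofs of proximity: delegating computation in sublinear time. STOC 2013.
\bibitem[Woo26]{Woo26} K. Wood. Quantum interactive proofs of proximity. arXiv:2611.08858, 2026.
\end{thebibliography}

\appendix
\section{Proofs of Lemma~\ref{lem:sketch} and Claim~\ref{clm:kl}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:sketch}]
Let $G=\prod_{i\in A\setminus B}(1-\alpha_iz)$ and $H=\prod_{i\in B\setminus A}(1-\alpha_iz)$. These polynomials are coprime. Every factor $1-\alpha_iz$ is invertible modulo any power of $z$.

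For Item 1, equal sketches give $G\equiv H\pmod{z^{t+1}}$. If $|A\triangle B|\le t$, both sides have degree at most $t$, so $G=H$. Coprimality then gives $G=H=1$, that is, $A=B$.

For Item 2, solve the linear system
\[
G'\cdot\sk_{2t}(B)\equiv H'\cdot\sk_{2t}(A)\pmod{z^{2t+1}}
\]
for a nonzero pair $(G',H')$ of polynomials of degree at most $t$. The pair $(G,H)$ is a solution. Every solution satisfies $G'H\equiv GH'\pmod{z^{2t+1}}$. Both sides have degree at most $2t$, so $G'H=GH'$. In particular $H'\neq0$, and reducing $G'/H'$ to lowest terms gives $G$ and $H$ up to a scalar. Evaluating them at every $\alpha_i^{-1}$ identifies $A\setminus B$ and $B\setminus A$.

For Item 3, multiply the linear factors in a balanced binary tree, truncating modulo $z^{t+1}$. Fast polynomial multiplication gives the time bound. Given an indicator string $x$, use the $n$ factors $1-x_i\alpha_iz$. The tree has logarithmic depth, and each multiplication has logspace-uniform circuits of polynomial size and polylogarithmic depth.
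\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:kl}]
The divergence equals $\lambda\ln(\lambda/\lambda')-\lambda+\lambda'$. With $x=\sqrt{\lambda/\lambda'}$ and $0\ln0=0$, we must show that
\[
2x^2\ln x-x^2+1\le(5+4\ln R)(x-1)^2 .
\]
If $x\le2$, then $\ln x\le x-1$ bounds the left side by $(2x+1)(x-1)^2\le5(x-1)^2$. If $x>2$, the left side is at most $x^2\ln(x^2)\le4(x-1)^2\ln R$.
\end{proof}

\end{document}
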